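# Grey-body factors and the lifetime of a non-commutative black hole

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this work, we determine the late evaporation of the non-commutative Schwarzschild black hole with Lorentzian smearing, whose lifetime was previously expressed in terms of an unspecified *grey-body* constant. We treat both the complete mass distribution and its usual truncation. First, we derive the *grey-body* factors near the remnant for spins $0$, $1/2$, $1$ and for axial perturbations. The formula includes the first correction in frequency and temperature, and its remainder is bounded uniformly in their ratio. Next, we control the sum over multipoles and obtain the emission rate. The time needed to reach a mass $M$ diverges as $(M-M_{rem})^{-p}$, and we give its coefficient and its first correction. For the complete distribution, $p=1$ for scalars, $p\approx2.363$ for fermions and $p\approx3.491$ for photons, whereas a constant *grey-body* factor always gives $p=1$. Finally, we bound the scalar evaporation time explicitly for all masses.

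## I. INTRODUCTION

Non-commutative geometry provides a way of introducing a minimal length into field theory and gravity [1]. Nicolini et al. [2] modeled its effect on a black hole by spreading the point source over a region of size $\sqrt\Theta$. For Gaussian and Lorentzian distributions [2, 3], the *Hawking* temperature then vanishes at a nonzero mass, leaving a remnant.

Araújo Filho et al. [4] calculated the lifetime in the Lorentzian case (see also Ref. [5]). They kept the first order in $\sqrt\Theta$ in the metric and used the Stefan–Boltzmann law, with the photon capture cross section and a constant *grey-body* factor. Both approximations fail near the remnant. The horizon is then comparable to the width of the source [6], and the emitted wavelengths are much larger than the horizon. It is known from the Stefan–Boltzmann law that such remnants are reached only after an infinite time [7], but the rate of approach requires the actual transmission probabilities [8, 9].

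These probabilities are well understood for nearly extremal charged black holes [10–13], and AdS$_2$ throats are known to produce non-integer powers of the frequency [14]. For regular black holes, there are numerical results on the quenching of the luminosity [15] and evidence for a $T^4$ law for scalars [16].

Two recent works are closest to ours. Kováčik [17] found the leading low-frequency power law of extremal regular black holes by matched expansions. That result holds at zero temperature, where there is no emission, and the order of its remainder was left undetermined for higher multipoles. Zou, Yuan and Cao [18] obtained the first correction at nonzero temperature for one mode, the Maxwell dipole of the Hayward metric, whose throat index is an integer.

Here, we derive a single formula, Eq. (20), which contains the transmission laws of Refs. [17, 18]. It covers nonzero temperature, non-integer indices, every multipole, and fermions as well as bosons, with a proved error bound. It leads to the evaporation law (27), in which no free *grey-body* constant remains.

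The paper is organized as follows. In Sec. II, we present the geometry and the remnant. In Sec. III, we calculate the *grey-body* factors. In Sec. IV, we obtain the emission rate and the lifetime. In Sec. V, we conclude. The remainder estimate is proved in the Appendix.

## II. THE GENERAL SETUP

We set $G=c=\hbar=k_B=1$ and $a=\sqrt{\pi\Theta}$. The density $\rho_\Theta=Ma/[\pi^2(r^2+a^2)^2]$ gives

$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2M\mu(r)}{r}.\tag{1}$$

The complete mass fraction and the truncation used in Ref. [4] are, respectively,

$$\mu=\frac2\pi\left[\arctan\frac ra-\frac{ar}{r^2+a^2}\right],\qquad \mu=1-\frac{4a}{\pi r}.\tag{2}$$

In both cases, $\nu=r\mu'/\mu$ is strictly decreasing. For the truncation, $\nu=4a/(\pi r-4a)$. For the complete profile, with $v=r/a$,

$$\frac1\nu=\int_0^1 t^2\left(\frac{1+v^2}{1+t^2v^2}\right)^2dt .$$

The mass $M=r_+/[2\mu(r_+)]$ therefore has a single nondegenerate minimum $M_{rem}$, at the radius $r_0$ where $\nu=1$. We denote the corresponding lapse by $f_0$.

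Notice that $rf'=(1-f)(1-\nu)$. Also, at fixed $r/r_+$, the function $f=1-(r_+/r)\exp\int_{r_+}^r\nu\,dr/r$ increases with $r_+$, so it is bounded below by its extremal value. Hence, outside the horizon and for all $M\ge M_{rem}$,

$$0<f<1,\qquad 0\le rf'\le1,\qquad f\ge c_0^2\,(1-r_+/r)^2,\tag{3}$$

with a constant $0<c_0\le1$.

The late evaporation will be described by

$$\eta=\frac{2}{r_0^2f_0''(r_0)},\qquad \beta=-\frac{2f_0'''(r_0)}{3f_0''(r_0)^2},\qquad X=\frac{M-M_{rem}}{\eta M_{rem}}.\tag{4}$$

For the truncation, $r_0=M_{rem}=8\sqrt{\Theta/\pi}$, $\eta=1$ and $\beta=2r_0$. Ref. [4] quotes $M_{rem}=2\sqrt{\Theta/\pi}$, but the temperature given there vanishes at the value above.

For the complete profile, $v_0=r_0/a$ solves $\arctan v=v(1+3v^2)/(1+v^2)^2$, so that $v_0\approx1.82526$ [6]. Direct differentiation gives

$$M_{rem}=\frac{\pi a(1+v_0^2)^2}{8v_0^2}\approx1.2117\,r_0,\quad \eta=\frac{v_0^2+1}{v_0^2-1}\approx1.8578,\quad \beta=\frac{3+4\eta-\eta^2}{3}\,r_0\approx2.3266\,r_0.\tag{5}$$

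Near the remnant, let $d=(r_+-r_-)/2$ and $z=r-(r_++r_-)/2$. By the Weierstrass preparation theorem, $f=(z^2-d^2)/b(z)$, where $b$, $d^2$ and $r_++r_-$ are analytic in $M$. At $d=0$, we have $b=\eta r_0^2+\beta z+O(z^2)$. Since $f=f_0-\eta X(1-f_0)$, the half-gap and the surface gravity $\kappa=2\pi T=d/b(d)$ obey

$$d=\eta r_0\sqrt X\,[1+O(X)],\qquad \frac1\kappa=\frac{r_0}{\sqrt X}+\beta+O(\sqrt X).\tag{6}$$

## III. GREY-BODY FACTORS

### A. Wave equations

With $dx=dr/f$, minimally coupled massless fields satisfy [19]

$$Z_{xx}+(\omega^2-V)Z=0,\qquad V=fU,\tag{7}$$

where

$$U=\frac{(\ell+s)(\ell-s+1)+(1-s)rf'+s(s-1)f}{r^2}\quad(s=0,1,2),\qquad U=\frac{k^2}{r^2}+k\left(\frac{\sqrt f}{r}\right)'\quad(s=\tfrac12).\tag{8}$$

For bosons, the angular momentum is $j=\ell\ge s$. For fermions, $k=\ell+1=j+\frac12$ with $\ell\ge0$. By Eq. (3), $U\ge0$. The case $s=2$ is the axial equation of Ref. [4]. It presupposes a particular response of the source [17], and our statements for $s=2$ concern that equation.

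Let $Z_\mp\simeq e^{\mp i\omega x}$ as $x\to\mp\infty$. The *grey-body* factor is

$$\mathcal T=\frac{4\omega^2}{|Z_-Z_{+,x}-Z_{-,x}Z_+|^2}.\tag{9}$$

We define the throat index $\Delta\ge0$ by

$$\Delta(\Delta+1)=\eta(\ell+s)(\ell-s+1)\quad\text{(bosons)},\qquad \Delta=k\sqrt\eta\quad\text{(fermions)}.\tag{10}$$

Since $\eta\ge1$, we have $\Delta\ge1$, except for the scalar monopole, where $\Delta=0$.

On the remnant, Eq. (7) with $\omega=0$ has solutions $\psi$ and $\chi$ such that

$$\psi\simeq\Big(\frac{r-r_0}{r_0}\Big)^{\Delta}\ \ (r\to r_0),\qquad \psi\simeq B\Big(\frac r{r_0}\Big)^{\ell+1},\quad \chi\simeq\Big(\frac r{r_0}\Big)^{-\ell}\ \ (r\to\infty).\tag{11}$$

The number $B$ does not depend on $\Theta$. It is positive because $\psi$ is increasing and convex in $x$. The Wronskian of $\psi$ and $\chi$ has modulus $(2\ell+1)B/r_0$.

### B. The throat and the far zone

We bring both ends of the exterior to the same form. For a coordinate $w$, put $F=w^2-d^2$, define $n$ by $|dx|=n\,dw/F$, and write $Z=\sqrt n\,\Phi$. With primes on $\Phi$, $n$ and $F$ denoting $w$ derivatives, Eq. (7) becomes

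$$(F\Phi')'+\left(\frac{\omega^2n^2}{F}-\mathcal U\right)\Phi=0,\qquad \mathcal U=nU\left|\frac{dr}{dw}\right|+\sqrt n\,\big(F(n^{-1/2})'\big)'.\tag{12}$$

In each case below, we choose $w$ and a linear approximation $\hat n=n_0+n_1w$ to $n$.

*Throat, $\Delta\ge1$.* Take $w=z+\sigma(z^2-d^2)$. Then $n$ is analytic in $w$ and $d^2$, and $n(d)=d/\kappa$. Let $\hat n$ interpolate $n$ at $w=\pm d$. For any $\sigma$,

$$n-\hat n=O(F),\qquad n_0=\eta r_0^2+O(d^2),\qquad n_1=\beta+O(d^2).$$

For bosons at $d=0$, the coefficient of $w$ in $\mathcal U$ is a constant minus $2\sigma\Delta(\Delta+1)$. We choose $\sigma$ to cancel it, so that $\mathcal U=\Delta(\Delta+1)+O(w^2+d^2)$.

For fermions, $D=k\sqrt{F/f}\;r^{-1}\,dr/dw$ is analytic, and

$$\mathcal U=D^2+n\big(D\sqrt F/n\big)'+\sqrt n\,\big(F(n^{-1/2})'\big)'.\tag{13}$$

At $d=0$, the coefficient of $w$ in $D$ is a constant minus $\sigma\Delta$. We choose $\sigma$ so that $D=\Delta+O(w^2+d^2)$.

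*Throat, $\Delta=0$.* Here $Z=r$ is a static solution. We take $n=b(d)\,r^2/r_+^2$, which makes $\mathcal U=0$, and fix $w=z$ at a small $z=z_1$. Then

$$\frac{dw}{w^2-d^2}=\big[1+O(z-d)\big]\frac{dz}{z^2-d^2}.$$

The primitives of $dw/(w^2-d^2)$ and $dz/(z^2-d^2)$ thus differ by $O(\ln(z_1/z))$. In units $r_0=1$, this gives $w-z=O(F|\ln w|)$. Consequently,

$$n-\hat n=O(F|\ln w|),\qquad \hat n=b(d)\left[1+\frac{2(w-d)}{r_0}\right].\tag{14}$$

In particular, $n_1=2\eta r_0+O(d)$, and $\sqrt n=\sqrt{n_0}\,(r/r_0)[1+O(d^2)]$.

*Far zone.* Here we use $F=w^2$, and $\ell$ plays the role of $\Delta$ for all spins. If $\ell\ge1$, take $w=1/(r+\sigma)$, so that $n=1/f$. The coefficient of $w$ in $\mathcal U$ is a constant plus $2\sigma\ell(\ell+1)$, and we arrange $\mathcal U=\ell(\ell+1)+O(w^2)$.

If $\ell=0$, then $U=2M/r^3+O(r^{-4})$, and the bounded static solution is $1+M/r+O(r^{-2})$. Taking its square as $n$ gives $\mathcal U=0$ and $1/w=r+O(1/r)$. In both cases, $\hat n=1+2Mw$ and $n-\hat n=O(F)$.

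### C. The solvable model

Let $q=\omega n_1$, $y=\omega n_0/d$ and $\tau=(d-w)/2d$. In the throat, $y+q=\omega/\kappa$.

For bosons, we replace $n$ by $\hat n$ and $\mathcal U$ by $\hat{\mathcal U}=\Delta(\Delta+1)+q^2$ in Eq. (12). The ingoing solution is

$$\hat\Phi=\frac{(-\tau)^{-i(y+q)/2}(1-\tau)^{i(y-q)/2}}{\sqrt{\hat n(d)}}\;{}_2F_1(\Delta+1-iq,\,-\Delta-iq;\,1-iy-iq;\,\tau),\tag{15}$$

and we set $\hat Z=\sqrt{n_0}\,\hat\Phi$.

For fermions, we replace $n$ by $\hat n$ and $D$ by $\hat D=\sqrt{\Delta^2+q^2}$ in Eqs. (12) and (13). Then $\hat Z=\sqrt{\hat n}\,\hat\Phi=\varphi_1+\varphi_2$, where

$$\varphi_1'=-\frac{i\omega\hat n}{F}\varphi_1+\frac{\hat D}{\sqrt F}\varphi_2,\qquad \varphi_2'=\frac{i\omega\hat n}{F}\varphi_2+\frac{\hat D}{\sqrt F}\varphi_1.\tag{16}$$

The ingoing solution is $(\varphi_1,\varphi_2)=e^{-i\omega\int\hat n\,dw/F}\,(H,\sqrt F\,H'/\hat D)$, with

$$H={}_2F_1(\Delta-iq,\,-\Delta-iq;\,\tfrac12-iy-iq;\,\tau).$$

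For $\mathrm{Re}(a_1-a_2)>0$ and $\tau\to-\infty$, one has [20]

$${}_2F_1(a_1,a_2;a_3;\tau)\simeq\frac{\Gamma(a_3)\Gamma(a_1-a_2)}{\Gamma(a_1)\Gamma(a_3-a_2)}(-\tau)^{-a_2}.$$

We also use $|\Gamma(1+iY)|^2=\pi Y/\sinh\pi Y$ and $|\Gamma(\frac12+iY)|^2=\pi/\cosh\pi Y$. It follows that $\hat Z/w^\Delta$ tends to a constant as $w\to\infty$, whose modulus $\mathcal N_-$ satisfies

$$\frac1{\mathcal N_-^2}=\frac{d^{2\Delta}\,\mathcal S}{g_\Delta^2}\,[1+O(q^2)],\qquad \mathcal S=\frac{e^{\pi\omega/\kappa}\mp e^{-\pi\omega/\kappa}}{2\pi\,y^{2h-1}}\,\big|\Gamma(h+\Delta+iy)\big|^2.\tag{17}$$

Here $g_\Delta=2^\Delta\Gamma(\Delta+\frac12)/\sqrt\pi$. The upper sign and $h=1$ refer to bosons, and the lower sign and $h=\frac12$ to fermions.

In the far zone, the bosonic model is the Coulomb equation in the variable $\omega/w$, with Sommerfeld parameter $-2M\omega$. The standard normalization of the outgoing Coulomb wave [20] gives

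$$\mathcal N_+^{-2}=\omega^{2\ell}e^{2\pi M\omega}g_\ell^{-2}\,[1+O(\omega^2)].$$

### D. Transmission near the remnant

Let $\epsilon=r_0(\kappa+\omega)$. The Appendix proves that, at each fixed $r>r_0$ and up to constant phases,

$$Z_-=\mathcal N_-r_0^{\Delta}\big[\psi+iO(\epsilon)+O(\epsilon^2\ln^2\epsilon)\big],\qquad Z_+=\mathcal N_+r_0^{-\ell}\big[\chi+iO(\epsilon)+O(\epsilon^2\ln^2\epsilon)\big].\tag{18}$$

The same holds for the first derivatives. The terms $iO(\epsilon)$ are purely imaginary, so they affect the modulus of the Wronskian only at order $\epsilon^2$.

Now define

$$\frac1{\bar\kappa}=\frac1\kappa-\bar\beta,\qquad \bar\beta=\begin{cases}\beta,&\Delta\ge1,\\ 2\eta r_0,&\Delta=0.\end{cases}\tag{19}$$

Since $y=\omega/\kappa-\omega n_1=\omega/\bar\kappa+O(\omega d)$, setting $y=\omega/\bar\kappa$ changes $\mathcal S$ by a relative $O(\epsilon^2)$. For $\Delta\ge1$, we also have $d=\eta r_0^2\bar\kappa\,[1+O(\epsilon^2)]$. Substituting Eq. (18) into Eq. (9), we obtain

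$$\boxed{\ \mathcal T=\frac{4\eta^{2\Delta}}{g_\Delta^2\,g_{\ell+1}^2B^2}\,(\omega r_0)^{2\ell+2}(\bar\kappa r_0)^{2\Delta}\,e^{2\pi M_{rem}\omega}\,\mathcal S\,\big[1+O(\epsilon^2\ln^2\epsilon)\big],\qquad y=\frac{\omega}{\bar\kappa}.\ }\tag{20}$$

This holds for each fixed $s$ and $\ell$ as $\epsilon\to0$, **with no restriction on $\omega/\kappa$**. The derivation uses only $U\ge0$, $\eta\ge1$, and the analytic structure of $f$ at the double root and at infinity. It therefore applies to other families with these properties, such as the Hayward metric.

Two limits connect Eq. (20) with the literature. First, for $\kappa\to0$ at fixed $\omega$, Stirling's formula gives

$$\mathcal T=\frac{4\eta^{2\Delta}(\omega r_0)^{2(\ell+\Delta+1)}}{g_\Delta^2\,g_{\ell+1}^2B^2}\Big[1+\pi(2M_{rem}+\bar\beta)\,\omega+O\big(\omega^2\ln^2\omega\big)\Big].\tag{21}$$

The leading term is that of Ref. [17]. The numerical data there suggested a correction decaying more slowly than $\omega$. For the geometries considered here, the correction is linear.

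Second, take $s=\ell=\Delta=1$ and $Y=\omega/\kappa$. To first order, $\mathcal T/\omega^4$ divided by its zero-frequency value is

$$(1+Y^2)\left\{1+2\pi M_{rem}\omega+\beta\kappa\left[\pi Y\coth\pi Y-1-\frac{2Y^2}{1+Y^2}\right]\right\},\tag{22}$$

which reproduces Eq. (A8) of Ref. [18].

### E. Higher multipoles

To sum over $\ell$, we need an estimate uniform in $\ell$. In this subsection, we set $r_+=1$, take $\ell\ge1$, and first suppose that $\vartheta=\omega/\ell\le c_0/8$.

Define $r_1\le2$ by $\sqrt{f(r_1)}=4\vartheta$, and put $r_2=c_0/4\vartheta\ge2$. By Eqs. (3) and (8), $r^2U\ge\ell^2/2$. Apart from the total derivative in the fermionic case, also $r^2U\le4\ell^2$. Therefore,

$$V\ge2\omega^2\ \text{ on }[r_1,r_2],\qquad \int_1^{r_1}U\,dr+\int_{r_2}^\infty U\,dr\le\frac{40\,\ell\omega}{c_0}.$$

Consider the real solution with $Z=1$ and $Z_x=0$ at $r_1$. It is convex on $[r_1,r_2]$. Choose $x=2$ at $r=2$, so that $x\ge r$ for $r\ge2$. On $[2,r_2]$, we then have $V-\omega^2\ge m^2/x^2$ with $m=c_0\ell/4$. Comparison with $\cosh[m\ln(x/2)]$ yields $Z(r_2)\ge\frac12(r_2/2)^m$.

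Outside $[r_1,r_2]$, the amplitude $\|Z\|=(Z^2+Z_x^2/\omega^2)^{1/2}$ obeys $\big|\partial_x\ln\|Z\|\big|\le V/2\omega$. Moreover, every real solution satisfies $\|Z\|_{+\infty}\le2\,\mathcal T^{-1/2}\|Z\|_{-\infty}$. Combining these inequalities and restoring $r_+$, we find

$$\mathcal T\le16\left(\frac{C_0\,\omega r_+}{\ell}\right)^{c_0\ell/2},\qquad C_0=\frac8{c_0}\,e^{80/c_0^2}.\tag{23}$$

For $\vartheta>c_0/8$, the right-hand side exceeds one. Thus Eq. (23) holds for all frequencies and all $M\ge M_{rem}$.

Together with $\mathcal T\le1$, it implies that for every $K\ge2$ there is an $\ell_K$ such that

$$\sum_{\ell\ge\ell_K}(2j+1)\,\mathcal T\le C_K(\omega r_+)^K$$

for all $\omega$ and $M$.

## IV. EMISSION RATE AND EVAPORATION

### A. Emission rate

In the adiabatic approximation, the mass decreases at the rate [8, 9]

$$-\frac{dM}{dt}=P=N\sum_j(2j+1)\int_0^\infty\frac{d\omega}{2\pi}\,\frac{\omega\,\mathcal T}{e^{2\pi\omega/\kappa}\mp1}.\tag{24}$$

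Here $N=1$ for a real scalar or the axial sector, and $N=2$ for a Weyl fermion or the photon.

For each multipole, we use Eq. (20) when $\omega\le\sqrt{\kappa/r_0}$. The remaining frequencies contribute an exponentially small amount, since $\mathcal T\le1$. The thermal denominator combines with the numerator of $\mathcal S$ to give $e^{-\pi\omega/\kappa}=e^{-\pi y-\pi\bar\beta\omega}$. The contribution of the multipole is therefore proportional to

$$\bar\kappa^{2(\ell+\Delta+2)}\Big[I_0+\pi(2M_{rem}-\bar\beta)\,\bar\kappa\,I_1+O(\kappa^2\ln^2\kappa)\Big],\qquad I_m=\int_0^\infty y^{2j+2+m}e^{-\pi y}\,\big|\Gamma(h+\Delta+iy)\big|^2dy .$$

Each higher multipole is suppressed by at least $\kappa^2$ relative to the lowest one, $j=s$. The multipoles with $\ell\ge\ell_K$ together contribute $O(\kappa^{K+2})$, which is negligible for large $K$. Using Eqs. (6) and (19), the total power is

$$P=\frac{A}{r_0^2}\,X^{p+1}\Big[1+\gamma\sqrt X+O(X\ln^2X)\Big],\qquad p=\ell+\Delta+1,\tag{25}$$

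where all quantities refer to $j=s$, and

$$A=\frac{N(2s+1)\,\eta^{2\Delta}I_0}{\pi^2g_\Delta^2\,g_{\ell+1}^2B^2},\qquad \gamma=\frac{(2p+2)(\bar\beta-\beta)}{r_0}+\frac{\pi(2M_{rem}-\bar\beta)}{r_0}\,\frac{I_1}{I_0}.\tag{26}$$

### B. Evaporation process

The time needed to pass from $M_i$ to $M_f>M_{rem}$ is $t_{evap}=\int_{M_f}^{M_i}dM/P$. For fixed $M_i$ and $M_f\to M_{rem}$, integration of Eq. (25) gives

$$\boxed{\ t_{evap}=\frac{\eta M_{rem}r_0^2}{p\,A}\;X_f^{-p}\left[1-\frac{2p\,\gamma}{2p-1}\sqrt{X_f}+O\big(X_f|\ln X_f|^3\big)\right].\ }\tag{27}$$

Thus $M-M_{rem}\propto t^{-1/p}$ and $T\propto t^{-1/2p}$ at late times.

The exponents are listed in Tab. I. Consecutive ones differ by at least one. Hence, if several species are emitted, Eq. (27) holds for the lowest spin present, with $N$ counting all fields of that spin.

The opposite regime is also determined. In units of $r_+$, the lapse tends to the Schwarzschild one as $M\to\infty$, and each $\mathcal T$ converges by Eq. (A1). Equation (23) allows us to pass to the limit in Eq. (24). Therefore $M^2P\to A_S$, the Schwarzschild emission constant of the same fields [9], and

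$$t_{evap}=\frac{M_i^3}{3A_S}\,[1+o(1)]\qquad(M_i\to\infty,\ M_f\text{ fixed}).\tag{28}$$

**Table I.** The exponent $p$ in $t_{evap}\propto(M_f-M_{rem})^{-p}$.

| Field | This work, complete profile | This work, truncation | Mass loss law of Ref. [4] |
|---|---|---|---|
| Scalar | $1$ | $1$ | $1$ |
| Weyl fermion | $1+\sqrt\eta\approx2.363$ | $2$ | $1$ |
| Photon | $\frac32+\sqrt{\frac14+2\eta}\approx3.491$ | $3$ | $1$ |
| Axial | $\frac52+\sqrt{\frac14+4\eta}\approx5.271$ | $\frac{5+\sqrt{17}}2\approx4.562$ | $1$ |

The last column follows because the rate in Ref. [4] has a double zero at $M_{rem}$. For $s>0$, its *grey-body* constant would have to vanish as $X^{p-1}$, so no constant value gives the correct late evolution.

### C. Lifetime of the non-commutative black hole

For the truncation, $\bar\beta=\beta=2M_{rem}$, so that $\gamma=0$ for every spin. The static fermionic solution is $\psi=(r/r_0-1)^k$, with $B=1$. The bosonic one is

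$$\psi=\Big(\frac r{r_0}\Big)^{\ell+1}\Big(1-\frac{r_0}r\Big)^{\Delta}\,{}_2F_1\Big(\Delta-\ell-s,\ \Delta-\ell+s+1;\ 2\Delta+2;\ 1-\frac{r_0}r\Big).$$

By Gauss's summation formula,

$$B=\frac{\Gamma(2\Delta+2)\,\Gamma(2\ell+1)}{\Gamma(\Delta+\ell+s+2)\,\Gamma(\Delta+\ell-s+1)}.\tag{29}$$

For $s=0,\frac12,1$, the integrals $I_0$ are Bose or Fermi integrals. They give $A=1/(120\pi)$, $457/(20160\pi)$ and $41/(1890\pi)$, respectively, and hence

$$\frac{t_{evap}}{M_{rem}^3}=\frac{120\pi}{X_f},\qquad \frac{10080\pi}{457\,X_f^{2}},\qquad \frac{630\pi}{41\,X_f^{3}},\tag{30}$$

each with relative error $O(X_f|\ln X_f|^3)$. The truncated lapse has the Reissner–Nordström form, so the leading transmission factors behind Eq. (30) are the known test-field ones [10, 11].

For the complete profile, the scalar has $B=1$, $A=1/(120\pi)$ and $\pi I_1/I_0=180\,\zeta(5)/\pi^4$. Equation (5) then gives $\gamma\approx3.08$. For $s>0$, it gives $\gamma\approx0.304\,I_1/I_0$. For the lowest fermionic mode, $\psi\propto\exp\int dr/(r\sqrt{f_0})$, and so

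$$\ln B=\int_{r_0}^\infty\left[\frac1{\sqrt{f_0}}-1-\frac{\sqrt\eta\,r_0}{r-r_0}\right]\frac{dr}r.\tag{31}$$

For $s=1,2$, the number $B$ is fixed by the parameter-free problem (11). We have no closed form for it, but neither $p$ nor $\gamma$ depends on it.

Notice that the truncation changes the exponents themselves. For photons, $M-M_{rem}$ decays approximately as $t^{-0.286}$ instead of $t^{-1/3}$. In fact, the arctangent of a nonzero algebraic number is transcendental, by Lindemann's theorem. The equation for $v_0$ therefore forces $v_0$, $\eta$ and the three exponents with $s>0$ to be transcendental.

### D. A bound for all masses

For the scalar monopole, the kernel in Eq. (A1) is bounded in modulus by its value at $\omega=0$, and $V\ge0$. Comparing the Neumann series term by term with the static one gives $|Z_-|\le r/r_+$.

The outgoing amplitude of $Z_-$ is $A_{out}=(2i\omega)^{-1}\int e^{-i\omega x}VZ_-\,dx$. Since $rV\,dx=f'\,dr$, we get $|A_{out}|\le1/(2\omega r_+)$. With $1/\mathcal T=1+|A_{out}|^2$, this yields

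$$\mathcal T\ge\frac{4\omega^2r_+^2}{1+4\omega^2r_+^2}\qquad\text{for all }\omega.\tag{32}$$

An $s$-wave bound that likewise becomes exact at low frequency was obtained in Ref. [21].

Under the weight $\omega^3/(e^{\omega/T}-1)$, the mean of $\omega^2$ is $40\pi^2T^2/21$. Applying Jensen's inequality in Eq. (24), with $\theta=2\kappa r_+=1-\nu(r_+)$, we obtain

$$t_{evap}\le1920\pi\int_{M_f}^{M_i}r_+^2\left(\frac1{\theta^4}+\frac{10}{21\,\theta^2}\right)dM.\tag{33}$$

This holds for both profiles and all masses, whenever a massless scalar is emitted. For a single real scalar, its ratio to Eq. (27) tends to one as $M_f\to M_{rem}$.

For the truncation, put $\lambda=r_+/r_0-1$. The right-hand side of Eq. (33) is then $240\pi r_0^3\,[J(\lambda_i)-J(\lambda_f)]$, where

$$J(\lambda)=-\frac1{2\lambda^2}-\frac7\lambda+\frac{439}{21}\ln\lambda+\frac{215}7\lambda+\frac{76}7\lambda^2+\frac{124}{63}\lambda^3.$$

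## V. CONCLUSION

We studied the evaporation of the Lorentzian non-commutative black hole without assuming a constant *grey-body* factor or truncating the source. Near the remnant, the transmission probability of every mode is given by Eq. (20), with relative error $O(\epsilon^2\ln^2\epsilon)$ uniformly in $\omega/T$.

After summing over all multipoles, we obtained the emission rate and the first two terms of the evaporation time. The exponent depends on the spin and on the second derivative of the extremal lapse. The first correction involves the third derivative and the remnant mass, and it vanishes for the truncated metric.

These results rest on the semiclassical law (24), which requires $M-M_{rem}\gg T$ [22]. In Planck units, they describe the range $\Theta^{-2}\ll X\ll1$, which is wide when $\sqrt\Theta$ is well above the Planck length. Below this range, quantum fluctuations of the throat should matter, as they do for charged black holes [13]. Those effects and the polar gravitational sector require a dynamical model of the source and remain open.

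## APPENDIX

Here, we prove Eq. (18) by a Liouville transformation and Levinson-type estimates [23]. We set $r_0=1$ and $u=w-d$, and we work on $w\le w_1$, with $w_1$ small and fixed. In the throat, we use $\epsilon=\omega+d$, which is comparable to the $\epsilon$ of the main text.

The far zone is the bosonic case with $d=0$, $\epsilon=\omega$, $\Delta=\ell$ and $x$ reversed. There we use the static solution at the actual mass, which differs from $\chi$ by $O(X)$ at fixed $r$. All constants are independent of $\omega$ and of $M$ near $M_{rem}$.

**Propagation of errors.** The function $\mathsf h=e^{i\omega x}Z$ obeys

$$\mathsf h(x)=1+\int_{-\infty}^x\frac{e^{2i\omega(x-x')}-1}{2i\omega}\,V(x')\,\mathsf h(x')\,dx'.\tag{A1}$$

The kernel is bounded by $\min(x-x',1/\omega)$. At fixed $\omega$, dominated convergence therefore shows that $\mathcal T$ is continuous in $M$, down to $M_{rem}$.

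For $u\le\epsilon$, either $\omega\ge\epsilon/2$ or $d\ge\epsilon/2$, so the kernel is at most $C\epsilon^{-1}[1+\ln(\epsilon/u')]$. Also, $|V|\,dx\le C(\epsilon/u)^{1/2}du$. Gronwall's inequality gives $\Phi=O(1)$ and $F\Phi'=O(\epsilon)$ in this region. The same applies to the model.

For $u\ge\epsilon$, the vector $\mathsf Y=(\Phi,F\Phi'/w)$ satisfies

$$w\mathsf Y'=(\mathsf A+\mathsf E)\mathsf Y,\qquad \mathsf A=\begin{pmatrix}0&1\\ \Delta(\Delta+1)&-1\end{pmatrix},\qquad \mathsf E=O(w+\epsilon/w).$$

The eigenvalues of $\mathsf A$ are $\Delta$ and $-\Delta-1$, and $\int|\mathsf E|\,dw/w=O(1)$. The forward propagator from $w'$ to $w$ is thus $O((w/w')^\Delta)$.

Now let $\tilde\Phi$ be a trial function with the same ingoing asymptotics as $\Phi$, leaving a residual $\mathcal R$ in Eq. (12). The two estimates, applied to $\Phi-\tilde\Phi$, give at $w_1$

$$|\Phi-\tilde\Phi|+|\Phi'-\tilde\Phi'|\le\frac C{\epsilon^{\Delta}}\left[\int_{u\le\epsilon}|\mathcal R|\Big(1+\ln\frac\epsilon u\Big)\frac{du}\epsilon+\int_{u\ge\epsilon}|\mathcal R|\Big(\frac\epsilon w\Big)^{\Delta}\frac{dw}w\right].\tag{A2}$$

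**The model for $\Delta\ge1$.** Let $\mathcal E=\epsilon^2/w^2+\epsilon^2/w$, and let $\hat{\mathcal N}$ be the limit of $\hat Z/w^\Delta$. By Eq. (17) and its far-zone counterpart, $|\hat{\mathcal N}|$ is comparable to $\epsilon^{-\Delta}$. We claim that, for all $u\ge\epsilon$,

$$w\hat Z'-\Delta\hat Z=(w/\epsilon)^\Delta O(\mathcal E),\qquad \hat Z-\hat{\mathcal N}w^\Delta=(w/\epsilon)^\Delta O(\mathcal E).\tag{A3}$$

The second estimate follows by integrating the first one from infinity.

For bosons, the model has $\mathsf E=O(\mathcal E)$, so $(\epsilon/w)^\Delta\mathsf Y$ is bounded. Its component $\mathsf y$ along the second eigenvector satisfies $w\mathsf y'=-(2\Delta+1)\mathsf y+O(\mathcal E)$. Since $2\Delta+1>2$, we get $\mathsf y=O(\mathcal E)$, which is the claim.

For fermions, $w$ times the matrix of Eq. (16) is a constant matrix with eigenvalues $\pm\Delta$, plus $O(\epsilon/w)$. Since $2\Delta>1$, the same argument gives

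$$\varphi_1-\varphi_2=-\frac{iq}{\hat D+\Delta}\,\hat Z+(w/\epsilon)^\Delta O(\epsilon/w).$$

We insert this into $\hat Z'=\hat D\hat Z/\sqrt F-i\omega\hat n(\varphi_1-\varphi_2)/F$. Using $\omega\hat nw/F=q+O(\epsilon/w)$ and $\hat D-q^2/(\hat D+\Delta)=\Delta$, we again obtain Eq. (A3).

**The trial function for $\Delta\ge1$.** Let a subscript $*$ denote values at $\omega=d=0$. The true static solution is $\Phi_*=\psi/\sqrt{n_*}$, with $\chi$ replacing $\psi$ in the far zone. The model one is $\hat\Phi_*=w^\Delta/\sqrt{n_{0*}}$ for bosons and $w^\Delta/\sqrt{\hat n_*}$ for fermions.

By the choice of $\sigma$, we have $\mathcal U_*-\hat{\mathcal U}_*=O(w^2)$. Hence $G=\Phi_*/\hat\Phi_*=1+O(w^2)$ is analytic, and it satisfies

$$(w^2G')'+2w^2G'\,\hat\Phi_*'/\hat\Phi_*=(\mathcal U_*-\hat{\mathcal U}_*)\,G.$$

We take $\tilde\Phi=G\hat\Phi/G(d)$. It has the correct ingoing asymptotics up to a constant phase, because $\int(n-\hat n)\,dw/F$ converges at $w=d$. Its residual is given by

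$$G(d)\,\mathcal R=2G'\left(F\hat\Phi'-w^2\frac{\hat\Phi_*'}{\hat\Phi_*}\hat\Phi\right)-d^2G''\hat\Phi+G\hat\Phi\left[\frac{\omega^2(n^2-\hat n^2)}F-(\mathcal U-\hat{\mathcal U})+(\mathcal U_*-\hat{\mathcal U}_*)\right].$$

For bosons, the square bracket is $O(\epsilon^2)$, by analyticity in $d^2$. For fermions, it is $O(\epsilon^2w/\sqrt F)$. This follows from Eq. (13), since $D-\hat D=O(w^2+\epsilon^2)$, $n-\hat n=O(F)$ and $0\le w-\sqrt F\le d^2/w$.

Using $G'=O(w)$ and Eq. (A3), we find

$$\mathcal R=O\big(\epsilon^2(\epsilon/u)^{1/2}\big)\quad(u\le\epsilon),\qquad \mathcal R=O\big(\epsilon^2(w/\epsilon)^\Delta\big)\quad(u\ge\epsilon).$$

Equations (A2) and (A3) now give $\Phi=\hat{\mathcal N}\,[\Phi_*+O(\epsilon^2\ln\epsilon)]$ at $w_1$, together with its derivative. At fixed $r$, both $w$ and $n$ differ from their extremal values by $O(d^2)$. This proves Eq. (18) at that point.

**The case $\Delta=0$.** Here $\mathcal U=0$, and we take $\tilde\Phi=\hat\Phi$. The residual is $[\omega^2(n^2-\hat n^2)/F+q^2]\hat\Phi=O(\epsilon^2\ln w)$. Thus Eq. (A2) gives an error $O(\epsilon^2\ln^2\epsilon)$.

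It remains to evaluate $\hat\Phi$ at $w_1$. The function $\Xi=F\hat\Phi'+i\omega n_0\hat\Phi$ obeys

$$F\,\Xi'=i\omega n_0\,\Xi-\omega^2n_1(2n_0w+n_1d^2)\,\hat\Phi.$$

For $u\le\epsilon$, the model has $|V|\,dx\le C\epsilon\,du$. The derivative of Eq. (A1) then gives $\Xi=O(\epsilon^2)$ at $u=\epsilon$. Since $\hat\Phi$ is bounded, $\Xi=O(\epsilon^2[1+\ln(w/\epsilon)])$ for $u\ge\epsilon$.

Integrating $(|\hat\Phi|^2)'=2\,\mathrm{Re}(\overline{\hat\Phi}\,\Xi)/F$ from $w_1$ to infinity, we obtain

$$\sqrt{n_0}\,|\hat\Phi|=|\hat{\mathcal N}|+O(\epsilon^2\ln\epsilon),\qquad F\hat\Phi'=-i\omega n_0\hat\Phi+O(\epsilon^2\ln\epsilon)\qquad\text{at }w_1 .$$

By construction, $\sqrt{n/n_0}$ equals the static solution up to $O(d^2)$. This proves Eq. (18) at $w_1$, including its purely imaginary term.

Finally, on any compact interval of $r>r_0$, Eq. (7) has real coefficients within $O(\epsilon^2)$ of those of the static extremal equation. Real and imaginary parts propagate separately, so Eq. (18) extends to every fixed $r>r_0$.

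## References

[1] R. J. Szabo, Phys. Rep. **378**, 207 (2003).

[2] P. Nicolini, A. Smailagic and E. Spallucci, Phys. Lett. B **632**, 547 (2006).

[3] K. Nozari and S. H. Mehdipour, arXiv:0801.4074.

[4] A. A. Araújo Filho, J. R. Nascimento, A. Yu. Petrov, P. J. Porfírio and A. Övgün, *Effects of non-commutative geometry on black hole properties*, arXiv:2406.12015.

[5] A. A. Araújo Filho, *Particle production induced by a Lorentzian non-commutative spacetime*, arXiv:2502.19366.

[6] B. Santos, A. A. Araújo Filho and A. F. Santos, arXiv:2612.36876.

[7] R. Carballo-Rubio, F. Di Filippo, S. Liberati, C. Pacilio and M. Visser, *On the viability of regular black holes*, arXiv:1805.02675.

[8] S. W. Hawking, Commun. Math. Phys. **43**, 199 (1975).

[9] D. N. Page, Phys. Rev. D **13**, 198 (1976).

[10] J. Maldacena and A. Strominger, Phys. Rev. D **56**, 4975 (1997).

[11] M. Cvetič and F. Larsen, Phys. Rev. D **57**, 6297 (1998).

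[12] D. N. Page, *Thermodynamics of near-extreme black holes*, arXiv:hep-th/0012020.

[13] A. R. Brown, L. V. Iliesiu, G. Penington and M. Usatyuk, *The evaporation of charged black holes*, arXiv:2411.03447.

[14] T. Faulkner, H. Liu, J. McGreevy and D. Vegh, Phys. Rev. D **83**, 125002 (2011).

[15] M. Skvortsova, *Hawking radiation from the Dymnikova regular black hole*, arXiv:2606.08631.

[16] J. Andrade et al., arXiv:2611.08948.

[17] S. Kováčik, *Greybody factors for extremal regular black holes*, arXiv:2612.04577.

[18] H. Zou, C. Yuan and Z. Cao, *First subleading correction to the Maxwell dipole greybody factor of a near-extremal Hayward black hole*, arXiv:2611.40913.

[19] S. Chandrasekhar, *The Mathematical Theory of Black Holes* (Oxford University Press, 1983).

[20] NIST Digital Library of Mathematical Functions, Secs. 15.8, 33.2 and 33.5.

[21] F. Manea, *Optimality of Visser–Boonserm greybody bounds*, arXiv:2612.47332.

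[22] J. Preskill, P. Schwarz, A. Shapere, S. Trivedi and F. Wilczek, Mod. Phys. Lett. A **6**, 2353 (1991).

[23] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974); E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations* (McGraw-Hill, 1955).
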